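\documentclass[a4paper,11pt]{article}
\usepackage{mathtools,amssymb,amsthm,array,booktabs}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\git}{/\!/}
\title{Moduli of hypersurfaces and the nonexistence of isomorphisms with Baily--Borel compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the GIT quotient of the hypersurfaces of degree \(d\ge3\) in \(\mathbb P^r\), \(r\ge2\), is isomorphic to the Baily--Borel compactification of a locally symmetric variety only for plane cubics and cubic surfaces.
The domain may be reducible, the lattice may be nonarithmetic and may contain reflections, and the isomorphism need not come from a period map.
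For an even number \(d\) of unordered points on \(\mathbb P^1\), we prove that the quotient is the Baily--Borel compactification of a ball quotient exactly when \(d=4,6,8,12\); odd \(d\ge7\) remains open.
We compare the slices at hypersurfaces with a torus symmetry with the singularities at cusps.
The comparison forces the product of the positive weights of the torus, multiplied by a factorial, to divide the order of an irreducible finite reflection group.
\end{abstract}

\section{Introduction}
Let \(r\ge1\) and \(d\ge3\), with \((r,d)\ne(1,3)\).
Let \(W\) be the space of complex forms of degree \(d\) in \(r+1\) variables, and put
\[
 X_{r,d}=\mathbb P(W)\git\mathrm{SL}(r+1,\mathbb C),\qquad
 \dim X_{r,d}=\binom{r+d}{d}-(r+1)^2 .
\]
For a bounded symmetric domain \(D\) and a lattice \(\Gamma\subset\operatorname{Aut}(D)\), write \((D/\Gamma)^{\mathrm{BB}}\) for the Baily--Borel compactification.
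Its meaning for nonarithmetic lattices is recalled in Section~\ref{s:domains}.

\begin{theorem}\label{t:main}
Let \(r\ge2\) and \(d\ge3\).
There are a bounded symmetric domain \(D\), a lattice \(\Gamma\subset\operatorname{Aut}(D)\), and an isomorphism
\[
 X_{r,d}\simeq(D/\Gamma)^{\mathrm{BB}}
\]
if and only if \((r,d)=(2,3)\) or \((3,3)\).
\end{theorem}

\begin{theorem}\label{t:points}
Let \(d\ge4\) be even.
There is a lattice \(\Gamma\subset\mathrm{PU}(1,d-3)\) with \(X_{1,d}\simeq(\mathbb B^{d-3}/\Gamma)^{\mathrm{BB}}\) if and only if \(d\in\{4,6,8,12\}\).
\end{theorem}

Both statements concern abstract isomorphisms of varieties.
In particular, the discriminant need not correspond to a totally geodesic divisor, and the branch divisor of \(D\to D/\Gamma\) is arbitrary.

The isomorphisms in the listed cases are known.
The quotients \(X_{1,4}\) and \(X_{2,3}\) are the compactified \(j\)-line.
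The cases \(d=6,8,12\) of Theorem~\ref{t:points} are due to Deligne and Mostow \cite{DM,Mostow}, and the case of cubic surfaces is due to Allcock, Carlson, and Toledo \cite{ACT}.
Our contribution is the exclusion of all other cases.

Period maps identify several further quotients birationally with locally symmetric varieties, among them those of plane quartics \cite{Kondo}, plane sextics \cite{Shah}, cubic threefolds \cite{ACT3,LS}, and cubic fourfolds \cite{Laza,Looijenga4}.
Looijenga \cite{LooijengaI,LooijengaII} describes how the two compactifications differ in this situation, and Shen \cite{Shen} compares their singularities for ball quotients.
These comparisons start from a given period map and leave open whether another lattice, or another domain, produces an isomorphism.
The closest earlier result is that of Nakano and Matsukawa \cite{NM}, who exclude every arithmetic ball quotient for the GIT quotients of nine or more ordered weighted points.
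The proof of Theorem~\ref{t:divisibility} begins with two steps from their study of cusps whose germs are Segre cones \cite[Section~2.5]{NM}: the cusp group is decomposed along its reflections, and the factors are counted by the cohomology of the link.

Theorem~\ref{t:main} is a complete classification for hypersurfaces of positive dimension.
For points on the line our result is partial.
We treat only balls, and we prove nothing for odd \(d\ge7\), where every semistable form is stable and the singularities used below do not occur.

The main local statement is the following.
Suppose that a cusp has the germ of the quotient of \(\mathbb C^{2a+2}\) by \(\mathbb C^*\), acting with weights \(\pm u_0,\ldots,\pm u_a\) of greatest common divisor one.
Then the finite linear group at the cusp has an irreducible reflection factor \(F_1\) of rank \(a\), and
\begin{equation}\label{e:divisibility}
 a!\,u_0u_1\cdots u_a\ \text{ divides }\ |F_1| .
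\end{equation}
To prove this, we realize \(\mathbb P(u_0,\ldots,u_a)\) as the quotient of an abelian variety by \(F_1\) and show that \(\mathcal O(1)\) pulls back to an integral class.

The table lists the argument used in each range.
\begin{center}
\small
\begin{tabular}{@{}p{.22\linewidth}p{.72\linewidth}@{}}
\toprule
\((r,d)\) & Argument\\
\midrule
All & Proposition~\ref{p:domains} leaves only balls and domains of type IV as soon as \(X_{r,d}\) has dimension at least three and a point that is not a quotient singularity.\\
\((2,4),(2,5),(4,3)\) & There is a curve of such points, and its transverse weights violate~\eqref{e:divisibility} for every Weyl group.\\
Other \(r\ge2\), except \((2,3),(3,3)\) & Such points form a set of dimension at least two, by Lemma~\ref{l:slice} and Proposition~\ref{p:forms}; the boundary cannot contain it.\\
\(r=1\), \(d\) even & The positive weights are \(2,\ldots,d/2\), and for \(d\ge10\) condition~\eqref{e:divisibility} forces \(d=12\).\\
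\bottomrule
\end{tabular}
\end{center}
A reflection is a nontrivial automorphism of finite order whose fixed set is a hypersurface.
A quotient singularity is a germ \((\mathbb C^n/G,0)\) with \(G\) finite; smooth germs are included.
A finite surjection of normal germs is quasi-\'etale if it is \'etale in codimension one.

\section{Lattices generated by reflections and their cusps}

\subsection{Reduction to balls and domains of type IV}\label{s:domains}
Let \(\Gamma\subset\operatorname{Aut}(D)\) be a lattice.
There is a decomposition \(D=D_1\times\cdots\times D_l\) into blocks, permuted by \(\Gamma\), such that \(\Gamma_i=\Gamma\cap\operatorname{Aut}(D_i)^0\) is an irreducible lattice and \(\Phi=\Gamma/\prod_i\Gamma_i\) is finite.
If \(\Gamma_i\) is arithmetic, let \(X_i\) be the compactification of \(D_i/\Gamma_i\) constructed in \cite{BB}.
Otherwise \(D_i\) is a ball, by Margulis's arithmeticity theorem, and we let \(X_i\) be the normal projective compactification by finitely many cusps \cite{Mok}.
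Then
\[
 (D/\Gamma)^{\mathrm{BB}}=(X_1\times\cdots\times X_l)/\Phi .
\]
The boundary of \(X_i\) has codimension at least two if \(\dim D_i\ge2\).
Every point of \(D/\Gamma\) is a quotient singularity.

\begin{lemma}\label{l:global}
The variety \(X=X_{r,d}\) has Picard number one, and its smooth locus is simply connected.
\end{lemma}
\begin{proof}
The group \(\mathrm{SL}(r+1,\mathbb C)\) is connected and has no characters.
Hence every irreducible hypersurface of \(W\) preserved by \(\mathrm{GL}(r+1,\mathbb C)\) is the zero set of a homogeneous invariant, and the ring of invariants is factorial.
Factoriality gives the first assertion.
It also follows that such a hypersurface has a divisor of \(X\) as its image.
Thus the set \(W^\circ\) of semistable forms over the smooth locus has complement of codimension at least two in \(W\), and it is simply connected.
Smooth hypersurfaces are stable, so the general fiber of \(W^\circ\to X^{\mathrm{reg}}\) is one orbit of \(\mathrm{GL}(r+1,\mathbb C)\).
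A dominant morphism of smooth varieties with irreducible general fiber is surjective on fundamental groups.
\end{proof}

\begin{lemma}\label{l:reflections}
Let a group \(P\) act faithfully, holomorphically, and properly discontinuously on a connected complex manifold \(U\).
If the smooth locus of \(U/P\) is simply connected, then \(P\) is generated by elements of finite order that fix a divisor pointwise.
\end{lemma}
\begin{proof}
These elements generate a normal subgroup \(P'\).
The map \(U/P'\to U/P\) is a connected covering over the complement in the smooth locus of a closed analytic subset of codimension at least two.
This complement is simply connected, so \(P'=P\).
\end{proof}

\begin{proposition}\label{p:domains}
Suppose that \(X_{r,d}\simeq(D/\Gamma)^{\mathrm{BB}}\) has dimension at least three and has a point that is not a quotient singularity.
Then \(D\) is a ball or an irreducible domain of type IV.
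In particular, the boundary has dimension at most one, and it is finite if \(D\) is a ball.
\end{proposition}
\begin{proof}
The group \(\Phi\) is transitive on the blocks.
Otherwise the projection to the blocks in one orbit would induce a morphism from \(X_{r,d}\) onto a projective variety of smaller positive dimension, contrary to Lemma~\ref{l:global}.
If the blocks have dimension one, then \(X_{r,d}\) is a finite quotient of a product of smooth curves, which is excluded.
Hence the boundary has codimension at least two, and Lemmas~\ref{l:global} and~\ref{l:reflections} show that \(\Gamma\) is generated by reflections.
A reflection cannot move a block of dimension at least two to another block.
Therefore \(l=1\).

Suppose that \(D\) is reducible, and take a reflection \(s\in\Gamma\).
Either \(s\) acts on a single irreducible factor, or it exchanges two disks and is trivial on the remaining factors.
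Since \(\dim D\ge3\), it is trivial on some factor.
The irreducible lattice \(\Gamma_1\) acts faithfully on that factor, so the commutators of \(s\) with \(\Gamma_1\) are trivial.
Borel density gives \(s=1\), a contradiction.
Thus \(D\) is irreducible.
The only irreducible bounded symmetric domains admitting a reflection are the balls and the domains of type IV \cite{Meschiari}.
The boundary components of a ball are points, and those of a domain of type IV are points and disks.
\end{proof}

\subsection{Cusp groups}\label{s:cusps}
The Heisenberg group \(\mathcal N\) and the unitary group \(\mathrm U(k)\) act on the Siegel domain
\[
 \mathcal S=\{(z,w)\in\mathbb C^k\times\mathbb C:\operatorname{Im}w>\|z\|^2\}.
\]
We call a discrete cocompact subgroup \(P\subset\mathcal N\rtimes\mathrm U(k)\) a cusp group.
Its linear part \(F=P/(P\cap\mathcal N)\subset\mathrm U(k)\) is finite.
The translations of \(z\) induced by \(P\cap\mathcal N\) form a lattice \(\Lambda\), and \(F\) acts on \(A=\mathbb C^k/\Lambda\) by affine maps.
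There is an \(F\)-linearized ample line bundle \(M\) on \(A\) such that \(\mathcal S/(P\cap\mathcal N)\) is a punctured neighborhood of the zero section of \(M^{-1}\).
The cusp germ of \(P\) is the germ at the vertex of \(\operatorname{Spec}R\), where
\begin{equation}\label{e:ring}
 R=\bigoplus_{j\ge0}H^0(A,M^j)^F .
\end{equation}
It is the normal germ obtained by adding one point to \(\mathcal S/P\).

We use two standard descriptions of the boundary \cite{AMRT,LooijengaI,LooijengaII,Mok}.
At a boundary point of a ball quotient, the germ of the compactification is the cusp germ of the stabilizer.
Near a boundary curve, a domain of type IV and dimension \(k+2\) is
\[
 \{(\tau,z,w)\in\mathbb C\times\mathbb C^k\times\mathbb C:\operatorname{Im}\tau>0,\ \rho>0\},\qquad
 \rho=\operatorname{Im}w-\frac{\|\operatorname{Im}z\|^2}{\operatorname{Im}\tau},
\]
and \(\tau\) is a coordinate on the boundary component.
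The stabilizer \(P\) of a general point \(\tau_0\) of this component fixes \(\tau\) and acts on \(z\) by maps
\[
 z\longmapsto gz+\lambda+\tau\mu,\qquad g\in\mathrm O(k,\mathbb R),\quad\lambda,\mu\in\mathbb R^k .
\]
The quotients by \(P\) of the sets \(\{|\tau-\tau_0|<\varepsilon,\ \rho>1/\varepsilon\}\) are the interior parts of a basis of neighborhoods of that point, and \(\tau\) extends holomorphically to these neighborhoods.

\begin{lemma}\label{l:covers}
\begin{enumerate}
\item A quasi-\'etale cover of the germ at a boundary point of a ball quotient is a cusp germ.
\item Take a quasi-\'etale cover of the germ at a general point \(\tau_0\) of a boundary curve of type IV.
If the set \(\{\tau=\tau_0\}\) in this cover is normal, then it is the cusp germ of a group whose linear part is contained in \(\mathrm O(k,\mathbb R)\).
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases the interior of a small neighborhood is \(U/P\), with \(U\) smooth and simply connected.
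By purity of the branch locus, the normalized pullback of the cover to \(U\) is trivial.
The cover therefore has the same description as the original germ, with a subgroup \(P'\subset P\) of finite index in place of \(P\).
This proves the first assertion.
For the second, put \(w'=w+i\sum_jz_j^2/(2\operatorname{Im}\tau_0)\).
On the slice \(\tau=\tau_0\) we have \(\rho=\operatorname{Im}w'-\|z\|^2/(2\operatorname{Im}\tau_0)\).
After rescaling \(z\), the group \(P'\) acts on this slice as a cusp group with linear parts \(g\).
Its cusp germ maps holomorphically and homeomorphically onto \(\{\tau=\tau_0\}\), and normality makes this map an isomorphism.
\end{proof}

The next lemma is a classical fact about crystallographic reflection groups \cite{Popov}.

\begin{lemma}\label{l:traces}
Let \(F_1\subset\mathrm U(a)\) be an irreducible finite reflection group preserving a lattice of rank \(2a\).
Then all traces of elements of \(F_1\) lie in \(\mathbb Q\) or in one imaginary quadratic field.
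In particular, if the traces are real, then \(F_1\) is a Weyl group.
\end{lemma}
\begin{proof}
For a reflection \(s\), the lattice meets the line \((1-s)\mathbb C^a\) in a lattice of rank two.
Let \(K_s\subset\mathbb C\) be the endomorphism field of the resulting elliptic curve.
If two such lines are not orthogonal, then \(1-s\) induces an isogeny between their curves.
By irreducibility, \(K=K_s\) is independent of \(s\).
For \(g\in F_1\), the map \((1-s)g\) acts on the line of \(s\) by the scalar \(\operatorname{tr}g-\operatorname{tr}(sg)\), which therefore lies in \(K\).
Induction on the length of \(g\) as a product of reflections proves the first assertion.
Real traces are then rational, and an irreducible reflection group with rational traces is a Weyl group.
\end{proof}

\subsection{Cusps whose germs are quotients by a torus}
Let \(a\ge1\), and let \(u=(u_0,\ldots,u_a)\) be positive integers with greatest common divisor one.
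Let \(\mathbb C^*\) act on \(\mathbb C^{2a+2}\) so that the coordinates \(x_i\) and \(y_i\) have weights \(u_i\) and \(-u_i\), and put
\[
 Y_u=\mathbb C^{2a+2}\git\mathbb C^* .
\]
A point with at most one vanishing coordinate has a closed orbit and a trivial stabilizer.
These points form a principal \(\mathbb C^*\)-bundle over a smooth open set \(Y_u^\circ\) whose complement has codimension at least two.
Hence \(Y_u^\circ\) and the smooth locus of \(Y_u\) are simply connected.
The same holds in conical neighborhoods of the vertex.

Write \(\mathcal O(c)\) for the sheaf on \(Y_u\) of functions of weight \(c\).
Every reflexive sheaf of rank one on the analytic germ \((Y_u,0)\) is isomorphic to some \(\mathcal O(c)\).
Indeed, the reflexive hull of its pullback is an equivariant line bundle on a saturated Stein neighborhood of \(0\in\mathbb C^{2a+2}\).
Averaging over the circle gives a section of some weight that is nonzero at \(0\), and this section has no zero on a smaller saturated neighborhood.
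It gives the required isomorphism over \(Y_u^\circ\), and hence everywhere.

\begin{theorem}\label{t:divisibility}
Suppose that the cusp germ of \(P\) is isomorphic to \((Y_u,0)\).
Then the linear part of \(P\) is a product \(F_1\times F_2\) of two irreducible reflection groups.
The group \(F_1\) has rank \(a\), preserves a lattice of rank \(2a\), and satisfies~\eqref{e:divisibility}.
\end{theorem}
\begin{proof}
We first determine the factors, following \cite[Section~2.5]{NM}.
By Lemma~\ref{l:reflections}, the group \(P\) is generated by reflections, and each of them acts on \(z\) as an affine reflection.
Write \(\mathbb C^k=V_0\oplus V_1\oplus\cdots\oplus V_t\), where \(V_0\) is fixed by \(F\) and the other summands belong to the irreducible factors \(F_i\) of \(F\).
An affine reflection with root in \(V_i\) changes only the component in \(V_i\).
Thus cocompactness gives \(V_0=0\), and \(A=\prod_iA_i\), with \(F_i\) acting only on \(A_i\).
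Put \(E_i=A_i/F_i\).

An invariant linear form or alternating complex bilinear form vanishes on contraction with every root, so it is zero.
The invariant Hermitian forms make up a space of dimension \(t\).
Hence \(H^1(A,\mathbb Q)^F=0\) and \(\dim H^2(A,\mathbb Q)^F=t\).
By the Gysin sequence of \(M^{-1}\), the punctured cusp germ has second Betti number \(t-1\).
The punctured cone \(Y_u\setminus\{0\}\) is an orbifold bundle over \(\mathbb P(u)\) with fiber \(\mathbb C^{a+1}\setminus\{0\}\), so its second Betti number is one.
Therefore \(t=2\).

We next identify \(E_1\).
Choose an ample line bundle \(H\) on \(E_1\), and let \(\mathcal H\) be its pullback to \(A\).
Put
\[
 B=\bigoplus_{m\ge0}B_m,\qquad B_m=\bigoplus_{j\in\mathbb Z}H^0(A,\mathcal H^m\otimes M^j)^F .
\]
The module \(B_m\) consists of the sections of the pullback of \(H^m\) to the complement of the vertex in \(\operatorname{Spec}R\).
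It is therefore the \(m\)-th reflexive power of the reflexive module \(B_1\) of rank one.
The summands with \(j<0\) vanish, because \(\mathcal H^m\otimes M^j\) is negative on the translates of \(A_2\).

Let \(\mathfrak m\subset R\) be the ideal of the vertex.
Some power \(M^e\) descends to an ample line bundle on \(E_1\times E_2\), and this bundle is of the form \(M_1\boxtimes M_2\) since \(H^1(E_i,\mathbb Q)=0\).
For \(m,j>0\) and large \(N\), the multiplication map
\[
 H^0(E_1,H^{meN})\otimes H^0(E_1,M_1^{jN})\longrightarrow H^0(E_1,H^{meN}\otimes M_1^{jN})
\]
is surjective, by Serre vanishing on \(E_1\times E_1\).
Consequently every element of a summand with \(j>0\) has a power in \(\mathfrak mB\), and
\begin{equation}\label{e:fiber-cusp}
 (B/\mathfrak mB)_{\mathrm{red}}=\bigoplus_{m\ge0}H^0(E_1,H^m).
\end{equation}

The left side depends only on the analytic germ of the sheaf defined by \(B_1\).
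Under the given isomorphism this sheaf is some \(\mathcal O(c)\).
If \(c=0\), then \(B/\mathfrak mB\) is a polynomial ring in one variable, contrary to \(\dim E_1>0\).
After exchanging \(x\) and \(y\), we may assume that \(c>0\).
After replacing \(H\) by a power, we may assume that every \(u_i\) divides \(c\).
A monomial containing both \(x_i\) and \(y_j\) has a power divisible by the invariant \(x_i^{u_j}y_j^{u_i}\).
Thus
\begin{equation}\label{e:fiber-torus}
 (B/\mathfrak mB)_{\mathrm{red}}\simeq\bigoplus_{m\ge0}\mathbb C[x_0,\ldots,x_a]_{mc}.
\end{equation}
Comparing~\eqref{e:fiber-cusp} and~\eqref{e:fiber-torus} and their Hilbert functions gives
\begin{equation}\label{e:degree}
 E_1\simeq\mathbb P(u),\qquad \dim A_1=a,\qquad H^a=\frac{c^a}{u_0\cdots u_a}.
\end{equation}

It remains to prove integrality.
Regard \(x_i^{c/u_i}\) as a holomorphic section of the sheaf defined by \(B_1\).
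Since the summands with \(j<0\) vanish, it gives a holomorphic section of the pullback of \(\mathcal H\) on a neighborhood of the zero section \(A\subset M^{-1}\).
Its image in~\eqref{e:fiber-torus} is nonzero, so by~\eqref{e:fiber-cusp} it does not vanish identically on \(A\).
Away from \(A\), the map to the cusp germ is finite, and the divisor of this section is \(c/u_i\) times the pullback of the Weil divisor \(\{x_i=0\}\).
The whole divisor is therefore divisible by \(c/u_i\).
Restricting it to \(A\), we see that the class \(\theta=c_1(\mathcal H)/c\) has \(u_i\theta\) integral for every \(i\).
The \(u_i\) have greatest common divisor one, so \(\theta\) is integral.

The map \(A_1\to E_1\) has degree \(|F_1|\), and~\eqref{e:degree} gives
\[
 \int_{A_1}\theta^a=\frac{|F_1|}{u_0\cdots u_a}.
\]
The left side is \(a!\) times the Pfaffian of an integral alternating form.
This proves~\eqref{e:divisibility}.
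\end{proof}

\section{Slices at closed orbits with stabilizer of dimension one}
Let \(f\in W\) be nonzero, with closed orbit under \(\mathrm{SL}(r+1,\mathbb C)\).
Let \(G_f\subset\mathrm{PGL}(r+1,\mathbb C)\) be the stabilizer of \([f]\), which is reductive.
Let \(N\) be the normal space to the orbit of \([f]\) in \(\mathbb P(W)\), so that
\[
 N=\operatorname{Hom}(\mathbb Cf,\,W/\mathfrak{gl}_{r+1}\cdot f).
\]
By Luna's slice theorem \cite{Luna}, the analytic germ of \(X_{r,d}\) at \([f]\) is that of \(N\git G_f\) at the origin.

In this section we assume that the identity component of \(G_f\) is a torus \(T\simeq\mathbb C^*\).
Write \(N=N_+\oplus N_0\oplus N_-\) according to the signs of the weights.
Assume also that the weights on \(N_-\) are the negatives of the weights \(u=(u_0,\ldots,u_a)\) on \(N_+\).
Let \(Z\) be the centralizer of \(T\) in \(G_f\); its index is at most two.

\begin{lemma}\label{l:slice}
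Suppose that \(a\ge2\).
Then \(N\git Z\to N\git G_f\) is quasi-\'etale, and no point in the image of \(N_0\) is a quotient singularity of \(N\git G_f\).
This image has dimension \(\dim N_0\).
If \(Z=T\) and the \(u_i\) have greatest common divisor one, then \(N\git Z=Y_u\times N_0\).
\end{lemma}
\begin{proof}
An element \(h\in G_f\setminus Z\) exchanges \(N_+\) and \(N_-\), so its fixed space has codimension at least \(a+1\).
Since \(tht^{-1}=t^2h\) for \(t\in T\), such elements form finitely many conjugacy classes under \(T\).
The union of their fixed spaces therefore has codimension at least \(a\ge2\).
A vector with nonzero components in \(N_+\) and \(N_-\) has a closed \(Z\)-orbit of dimension one.
If \(G_f\ne Z\), the image of this vector is fixed by \(G_f/Z\) only when the vector lies in that union.
The remaining vectors map to the image of \(N_0\), which has codimension \(2a+1\).
This proves the first assertion.

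A quasi-\'etale cover of a quotient singularity is a quotient singularity, and on a quotient singularity every divisor is the zero set of a function.
It suffices to show that the latter property fails on \(N\git Z\) at the image of each \(v\in N_0\).
Let \(x_0\) be a nonzero linear form on \(N\) of nonzero weight, and suppose that the image of \(\{x_0=0\}\) is locally the zero set of a function.
Near \(v\), the pullback of this function is a unit times a nonempty product of \(Z\)-translates of \(x_0\).
All these translates have the weight of \(x_0\), and the pullback is invariant.
The unit must then have nonzero weight, which is impossible because \(v\) is fixed by \(T\).

The last two assertions hold because \(T\) acts trivially on \(N_0\) and has finite index in \(G_f\).
\end{proof}

\begin{proposition}\label{p:criterion}
Suppose that \(a\ge2\), \(N_0\ne0\), and \(X_{r,d}\simeq(D/\Gamma)^{\mathrm{BB}}\).
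Then \(\dim N_0=1\).
If moreover \(Z=T\) and the \(u_i\) have greatest common divisor one, then \(a!\,u_0\cdots u_a\) divides the order of an irreducible Weyl group of rank \(a\).
\end{proposition}
\begin{proof}
By Lemma~\ref{l:slice}, the image of a neighborhood of \(0\) in \(N_0\) lies in the boundary.
We have \(\dim X_{r,d}=2a+1+\dim N_0\ge6\).
Proposition~\ref{p:domains} shows that \(\dim N_0=1\), that \(D\) is of type IV, and that this image is contained in a boundary curve.

Under the additional hypotheses, choose a general \(v\in N_0\) near \(0\), and let \(\tau_0\) be the corresponding point of the boundary curve.
The germ of \(Y_u\times N_0\) at \((0,v)\) is a quasi-\'etale cover of the germ at \(\tau_0\).
The function \(\tau\) is nonconstant on \(\{0\}\times N_0\), so its derivative along \(N_0\) is nonzero at the general point \(v\).
Its level set through \((0,v)\) is thus a graph over \((Y_u,0)\), and in particular it is normal.
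By Lemma~\ref{l:covers}, \((Y_u,0)\) is the cusp germ of a group with real linear part.
Apply Theorem~\ref{t:divisibility} and Lemma~\ref{l:traces}.
\end{proof}

\section{Hypersurfaces of positive dimension}
We begin with two families of forms, each preserved by a diagonal torus \(T\).
For \(r=2\) and \(d\ge4\), give \((x,y,z)\) the weights \((1,0,-1)\) and put
\begin{equation}\label{e:plane}
 f=\sum_{0\le j\le d/2}c_j(xz)^jy^{d-2j}.
\end{equation}
For \((r,d)=(4,3)\), give \((x_0,\ldots,x_4)\) the weights \((2,1,0,-1,-2)\) and put
\begin{equation}\label{e:threefold}
 f=c_1x_2^3+c_2x_0x_3^2+c_3x_1^2x_4+c_4x_0x_2x_4+c_5x_1x_2x_3 .
\end{equation}
In each case these are all the forms of weight zero.
The second family occurs in Allcock's description of the moduli space of cubic threefolds \cite{Allcock}.

We use the Kempf--Ness criterion \cite{KN} in the following form.
Equip the spaces of forms with their unitarily invariant Hermitian products, and call \(f\) balanced if the Gram matrix of its first partial derivatives is scalar.
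An orbit of \(\mathrm{SL}(r+1,\mathbb C)\) is closed if and only if it contains a balanced form.

\begin{lemma}\label{l:base}
A general form~\eqref{e:plane} or~\eqref{e:threefold} becomes balanced after a diagonal change of coordinates.
The identity component of \(G_f\) is \(T\), and \(Z=T\).
\end{lemma}
\begin{proof}
The point \(\frac d{r+1}(1,\ldots,1)\) lies in the relative interior of the Newton polytope of \(f\).
For~\eqref{e:plane} this is the inequality \(0<d/3<\lfloor d/2\rfloor\).
For~\eqref{e:threefold}, the five exponent vectors, with coefficients \(1,6,6,9,3\), sum to \(15(1,\ldots,1)\).
The orbit of \(f\) under the diagonal matrices of determinant one is therefore closed and contains a form of least norm.
The partial derivatives of this form have equal norms.
They are orthogonal because their weights are distinct, so the form is balanced.

An element centralizing \(T\) is diagonal.
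Normalize it to act trivially on \(y\), respectively \(x_2\).
If it fixes \([f]\), it then fixes every monomial of \(f\), and these equations define \(T\).
Hence \(Z=T\), and the reductive group \(G_f\) has rank one.

It remains to exclude the Lie algebra \(\mathfrak{sl}_2\).
Write \(S^j\) for its irreducible representation of dimension \(j+1\).
The weights of \(T\) would make the space of variables \(S^2\) or \(S^1\oplus S^0\) in the first case, and \(S^4\) or \(S^2\oplus S^1\) in the second.
Each of these representations has at most one invariant of degree \(d\), up to a scalar.
For each type, the subalgebras containing the Lie algebra of \(T\) are conjugate by diagonal matrices.
The forms with such a stabilizer thus lie in at most two orbits of the diagonal group.
These orbits have dimension at most \(r\), whereas the forms of weight zero make up a space of dimension at least \(r+1\).
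\end{proof}

\begin{proposition}\label{p:forms}
Let \(r\ge2\), \(d\ge3\), and \((r,d)\ne(2,3),(3,3)\).
There is a form satisfying the hypotheses of Lemma~\ref{l:slice} for which either \(\dim N_0\ge2\), or \(\dim N_0=1\), \(Z=T\), and the weights are given by the following table.
\[
\begin{array}{c|c|c|c}
 (r,d)&u&a&a!\,u_0\cdots u_a\\\hline
 (2,4)&(2,3,4)&2&48\\
 (2,5)&(1,2,3,3,4,5)&5&43200\\
 (4,3)&(2,3,4,5,6)&4&17280
\end{array}
\]
\end{proposition}
\begin{proof}
Let \(f_0\) be a balanced form of Lemma~\ref{l:base}, taken from~\eqref{e:plane} if \(d\ge4\) and from~\eqref{e:threefold} if \(d=3\).
Denote the remaining variables by \(z_j\), give them weight zero, and put
\[
 f=f_0+c\sum_jz_j^d .
\]
Forms in disjoint sets of variables are orthogonal, so \(f\) is balanced for a suitable \(c>0\).

Suppose that a linear vector field annihilates \(f\).
This gives a relation
\[
 \sum_i\ell_i\,\partial_if_0+\sum_j\ell'_jz_j^{d-1}=0
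\]
with linear forms \(\ell_i,\ell'_j\).
The first sum has degree at most one in the \(z_j\), and every term of the second has degree at least two in them.
Both sums therefore vanish.
The forms \(z_j^{d-1}\) have no linear syzygy, so \(\ell'_j=0\).
The derivatives of \(f_0\) are linearly independent, so the \(\ell_i\) do not involve the \(z_j\).
By Lemma~\ref{l:base}, the identity component of \(G_f\) is \(T\).

Denote weight spaces by a subscript in parentheses.
The kernel of \(\mathfrak{gl}_{r+1}\to W\), \(\xi\mapsto\xi f\), is the Lie algebra of \(T\), so
\begin{equation}\label{e:weights}
\begin{aligned}
 \dim N_{(w)}&=\dim W_{(w)}-\dim(\mathfrak{gl}_{r+1})_{(w)}\qquad(w\ne0),\\
 \dim N_0&=\dim W_{(0)}-\dim(\mathfrak{gl}_{r+1})_{(0)}+1 .
\end{aligned}
\end{equation}
These dimensions are symmetric under \(w\mapsto-w\), since the weights of the variables are.

For \(r=2\), the weights \(1,2\) have multiplicities \(2,1\) in \(\mathfrak{gl}_3\).
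The weight \(w\), \(0\le w\le d\), has multiplicity \(\lfloor(d-w)/2\rfloor+1\) in \(W\).
Hence \(d-2,d-1,d\) occur in \(N_+\), and \(\dim N_0=\lfloor d/2\rfloor-1\).
This gives the first two rows, and \(\dim N_0\ge2\) for \(d\ge6\).

For \((r,d)=(4,3)\), the weights \(0,\ldots,6\) have multiplicities \((5,4,4,3,2,1,1)\) in \(W\) and \((5,4,3,2,1,0,0)\) in \(\mathfrak{gl}_5\).
This gives the third row.

In the remaining cases, setting \(z_j=0\) maps \(N\) equivariantly onto the normal space for \(f_0\), so \(a\ge2\).
Let \(m\ge2\) be the number of variables of weight zero.
For \(d\ge4\), multiplication by \(y^{d-4}\) embeds the quartics of weight zero in \(W_{(0)}\), and~\eqref{e:weights} gives
\[
 \dim N_0\ge\binom{m+3}4+\binom{m+1}2+1-(m^2+2)+1=\binom{m+3}4-\binom m2\ge4 .
\]
For \(d=3\), it gives
\[
 \dim N_0=\binom{m+2}3+2m+2-(m^2+4)+1=\binom{m+2}3-(m-1)^2\ge3 .\qedhere
\]
\end{proof}

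\begin{proof}[Proof of Theorem~\ref{t:main}]
The quotient \(X_{2,3}\) is the compactified \(j\)-line, and \(X_{3,3}\) is the Baily--Borel compactification of an arithmetic quotient of \(\mathbb B^4\) by \cite{ACT}.
For any other \((r,d)\), suppose that an isomorphism exists, and take the form of Proposition~\ref{p:forms}.
Proposition~\ref{p:criterion} excludes \(\dim N_0\ge2\), so \((r,d)\) is one of the three rows of the table.
The irreducible Weyl groups of ranks \(2,5,4\) have orders at most \(12,3840,1152\), respectively.
These bounds are smaller than \(48,43200,17280\), which contradicts the second assertion of Proposition~\ref{p:criterion}.
\end{proof}

\section{An even number of points}
We use the notation and the list of Shephard and Todd \cite{ST}.

\begin{lemma}\label{l:orders}
Let \(F_1\subset\mathrm U(a)\), \(a\ge3\), be an irreducible finite reflection group preserving a lattice of rank \(2a\).
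If \(a!\,(a+2)!\) divides \(|F_1|\), then \(a=4\).
\end{lemma}
\begin{proof}
The symmetric group has order \((a+1)!\), which is too small.
Let \(F_1=G(m,p,a)\), \(m\ge2\), and let \(\zeta\) be a primitive \(m\)-th root of unity.
This group contains a monomial matrix that has first diagonal entry \(\zeta\), exchanges the second and third coordinate lines, and fixes the other coordinates.
Its trace is \(\zeta+a-3\), so Lemma~\ref{l:traces} gives \(m\in\{2,3,4,6\}\).
Then \(|F_1|/a!=m^a/p\) is prime to five, whereas \((a+2)!\) is divisible by five.

The traces of \(G_{23}\) and \(G_{27}\) generate fields containing \(\sqrt5\), so Lemma~\ref{l:traces} excludes these two groups.
The other exceptional groups of rank \(a\ge3\), \(a\ne4\), are as follows.
\[
\begin{array}{c|r|l}
 a&a!\,(a+2)!&\text{orders}\\\hline
 3&720&|G_{24}|=336,\quad|G_{25}|=648,\quad|G_{26}|=1296\\
 5&604800&|G_{33}|=51840\\
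 6&29030400&|G_{34}|=39191040,\quad|G_{35}|=51840\\
 7&1828915200&|G_{36}|=2903040\\
 8&146313216000&|G_{37}|=696729600
\end{array}
\]
No order is divisible by the number in its row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:points}]
The isomorphism for \(d=4\) is classical, and those for \(d=6,8,12\) are given by \cite{DM,Mostow}.
Conversely, let \(d=2h\ge10\), and suppose that \(X_{1,d}\) is the Baily--Borel compactification of a ball quotient.
The form \(f=x^hy^h\) is balanced.
Its stabilizer in \(\mathrm{PGL}(2,\mathbb C)\) is the normalizer of the diagonal torus \(T\), so \(Z=T\).
The space \(\mathfrak{gl}_2\cdot f\) is spanned by the monomials \(x^{h+j}y^{h-j}\) with \(|j|\le1\).
Hence
\[
 N_0=0,\qquad u=(2,3,\ldots,h),\qquad a=h-2\ge3 .
\]
By Lemma~\ref{l:slice}, the point \([f]\) is not a quotient singularity, so it is a boundary point.
The same lemma shows that \((Y_u,0)\) is a quasi-\'etale cover of its germ.
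By Lemma~\ref{l:covers}, \((Y_u,0)\) is a cusp germ.
Theorem~\ref{t:divisibility} gives an irreducible reflection group of rank \(a\), preserving a lattice of rank \(2a\), whose order is divisible by \(a!\,(a+2)!\).
Lemma~\ref{l:orders} forces \(a=4\), that is, \(d=12\).
\end{proof}

\end{document}
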